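\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Per}{\mathrm{Per}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\f}{\mathbf{f}}

\begin{document}

\title[Periods of alternating systems of circle maps]{Computing the periods of alternating systems of any number of circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_0,\dots,f_{p-1}$ be circle maps, applied cyclically. For affine maps we give a closed formula for the number of orbits of each period, and a polynomial time test that decides whether a factored integer is a period. This extends the algorithm of C\'anovas, Linero Bas and Soler L\'opez from two maps to any number of maps, a problem they proposed, and removes its exhaustive search. For arbitrary continuous maps whose degrees have a product of modulus at least $2$, we prove that $pm$ is a period for every $m\geq4$, that the bound $4$ is optimal, and that the periods not divisible by $p$ can be prescribed freely. For two such maps this gives all possible sets of periods, outside an explicit list of degrees.
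\end{abstract}

\maketitle

\section{Introduction}

Write $\T=\R/\Z$ additively and let $\N=\{1,2,\dots\}$. Take continuous maps $f_0,\dots,f_{p-1}:\T\to\T$ and put $f_{k+p}=f_k$. An \emph{orbit} of the \emph{alternating system} $\f=[f_0,\dots,f_{p-1}]$ is a sequence satisfying
\[
x_{k+1}=f_k(x_k),\qquad k\geq0 .
\]
We call a sequence \emph{$n$-repeating} if $x_{k+n}=x_k$ for all $k\geq0$. The least such $n\in\N$ is its \emph{period}, and it divides all the others. The set of periods of orbits is denoted by $\Per\,\f$.

For interval maps this set was studied in \cite{AAER,Alves,CL}. For a single circle map of degree $d$ with $|d|\geq2$, every positive integer is a period, except possibly $2$ when $d=-2$ \cite{BGMY,ALM}. For two \emph{affine} circle maps $x\mapsto dx+\alpha$, the set of periods was determined by C\'anovas, Linero Bas and Soler L\'opez \cite{CLS1,CLS2}, who gave an algorithm for the odd periods in \cite{CLS3}. At the end of \cite{CLS3} they propose the case of more than two affine maps, and they regard the case of two continuous maps as too ambitious. We solve the first problem, and we solve the second for most pairs of degrees. We know of no earlier result on either.

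Throughout, $d_k=\deg f_k$ and
\[
h_k=f_{k-1}\circ\dots\circ f_0,\qquad c_k=d_0\cdots d_{k-1},\qquad h=h_p,\qquad D=c_p,
\]
with $h_0=\mathrm{id}$ and $c_0=1$. We use two standard remarks. First, $h^j(x_0)=x_0$ if and only if the orbit of $x_0$ is $jp$-repeating. Hence
\begin{equation}\label{E:hper}
\text{if $(x_k)$ has period $n$, then $x_0$ has period $n/\gcd(n,p)$ under $h$.}
\end{equation}
Second, a cyclic permutation of the maps does not change $\Per\,\f$. So when $|D|\geq2$ we may assume $|d_{p-1}|\geq2$, and then
\begin{equation}\label{E:norm}
1\leq|c_i|\leq|D|/2\qquad\text{for }0\leq i<p .
\end{equation}

Section~\ref{S:results} recalls the known case and states our results. Sections~\ref{S:cont} and~\ref{S:aff} contain the proofs for continuous and affine maps. The algorithm is in Section~\ref{S:alg}.

\section{Results on $\Per[f_0,\dots,f_{p-1}]$}\label{S:results}

The odd periods of two affine maps come from a finite dynamical system.

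\begin{theorem}[\cite{CLS1}; see {\cite[Section 2.1]{CLS3}}]\label{T:old}
Let $f_k(x)=d_kx+\alpha_k$, $k=0,1$, with $d_0\neq d_1$, and let $\kappa=\alpha_1(d_0-1)-\alpha_0(d_1-1)$. If $\kappa\notin\Z$, then $[f_0,f_1]$ has no odd periods. Otherwise its odd periods are the odd cycle lengths of $j\mapsto d_0j+\kappa$ on $\Z_{|d_0-d_1|}$.
\end{theorem}

The algorithm of \cite{CLS3} visits all $|d_0-d_1|$ residues and computes a cycle length for each. Its running time is therefore exponential in the number of digits of the degrees.

\subsection{Continuous maps}

By \eqref{E:hper}, a point of period $m$ of $h$ gives only some period $n$ with $n/\gcd(n,p)=m$. The difficulty is to show that $n=pm$ occurs.

\begin{theorem}\label{T:cont}
Let $f_0,\dots,f_{p-1}$ be continuous circle maps with $|D|\geq2$.
\begin{enumerate}
\item $pm\in\Per\,\f$ for every $m\geq4$.
\item $3p\in\Per\,\f$ if $p$ has at most one prime factor other than $3$, and also if all the maps are affine.
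\item There is a system with $p=10$, $D=-2$ and $3p\notin\Per\,\f$.
\end{enumerate}
Conversely, for any integers $d_0,\dots,d_{p-1}$ and any set $S$ with $p\N\subseteq S\subseteq\N$, there is a system with these degrees and $\Per\,\f=S$.
\end{theorem}

For every $p\geq2$, the affine system $[x,\dots,x,-2x]$ has neither $p$ nor $2p$ as a period: the fixed points of $h$ have constant orbits, and $h$ has no point of period $2$. So the lower bounds on $m$, namely $4$ for continuous maps and $3$ for affine maps, are both optimal. The converse is the circle counterpart of a freedom already observed on the interval \cite{Alves,CL}.

\begin{corollary}\label{C:two}
Let $p=2$ and $|d_0d_1|\geq2$. Then $\Per[f_0,f_1]\supseteq2\N\setminus\{2,4\}$. Suppose moreover that, up to order, $(d_0,d_1)$ is none of
\[
(1,d),\quad(-1,2),\quad(-1,-2),\quad(-1,-3),\quad(-2,-2).
\]
Then the sets of periods of pairs of continuous maps with degrees $d_0,d_1$ are exactly the sets $2\N\cup\Lambda$, where $\Lambda$ is an arbitrary set of odd positive integers. For each excluded pair, $[d_0x,d_1x]$ lacks the period $2$ or the period $4$.
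\end{corollary}

\subsection{Affine maps}\label{SS:aff}

Let $f_k(x)=d_kx+\alpha_k$ with $\alpha_k\in\R$. Then $h_k(x)=c_kx+\gamma_k$, where $\gamma_0=0$ and $\gamma_{k+1}=d_k\gamma_k+\alpha_k$. If $D=0$, then $h$ is constant. The only periodic orbit is then that of $\gamma_p$, and its period is read from its first $p$ terms. So we assume that \emph{$D\neq0$ and $p$ is the least period of the sequence of maps $(f_k)$}.

\begin{definition}
Let $q<p$ be a divisor of $p$. For $0\leq k<p$, let $i\in\{0,\dots,q-1\}$ be the residue of $k$ modulo $q$, and put
\[
\xi_k=(d_k-d_i)c_i,\qquad \eta_k=(d_k-d_i)\gamma_i+\alpha_k-\alpha_i .
\]
Write $\Delta_q=\gcd(\xi_0,\dots,\xi_{p-1})=\sum_k\lambda_k\xi_k$ with $\lambda_k\in\Z$, and set
\[
\theta_q=\sum_k\lambda_k\eta_k,\qquad \kappa_q=\Delta_q\gamma_q-(c_q-1)\theta_q .
\]
We call $q$ \emph{admissible} if $\Delta_q>0$, $\kappa_q\in\Z$ and $\eta_k-\xi_k\theta_q/\Delta_q\in\Z$ for all $k$.
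\end{definition}

For $p=2$ we recover the data of Theorem~\ref{T:old}, since $\Delta_1=|d_0-d_1|$ and $\kappa_1=\pm\kappa$.

Let $X_n$ be the set of points whose orbit is $n$-repeating, and let $N(n)$ be its cardinality. We write $\mu$ and $\varphi$ for the M\"obius and Euler functions, and $\omega(p)$ for the number of distinct primes dividing $p$.

\begin{theorem}\label{T:aff}
Let $n\in\N$, $q=\gcd(n,p)$, $t=n/q$ and $s=1+c_q+\dots+c_q^{t-1}$.
\begin{enumerate}
\item Suppose $q<p$, and put $g=\gcd(\Delta_q,c_q^t-1)$. Then $N(n)=g$ if $q$ is admissible and $g\mid\kappa_qs$, and $N(n)=0$ otherwise.
\item Suppose $q=p$. If $D^t\neq1$, then $N(n)=|D^t-1|$. If $D^t=1$, then $N(n)=\infty$ when $s\gamma_p\in\Z$, and $N(n)=0$ otherwise.
\item Let $\rho$ be the product of the primes $r\mid n$ such that $r\mid p$ or $r\leq\omega(p)+1$. Then $n\in\Per\,\f$ if and only if
\begin{enumerate}
\item[(a)] $N(n)>0$, and $N(n/r)<N(n)$ for every prime $r\mid n$; and
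\item[(b)] either $N(n)=\infty$ or $\sum_{e\mid\rho}\mu(e)N(n/e)>0$.
\end{enumerate}
When $N(n)<\infty$, exactly $\sum_{e\mid n}\mu(e)N(n/e)$ initial points have an orbit of period $n$.
\item If $n\in\Per\,\f$ and $q<p$, then $q$ is admissible and $t\mid\Delta_q\varphi(\Delta_q)$. In particular, only finitely many periods lie outside $p\N$.
\item If $|D|\geq2$, then $pm$ is a period for every $m\geq3$. If $D=-1$, then $2p$ is a period and no larger multiple of $p$ is. If $D=1$, let $b$ be the order of $\gamma_p$ in $\T$. Then $pb$ is the only period in $p\N$ when $b<\infty$, and there are no periods when $b=\infty$.
\end{enumerate}
\end{theorem}

The sum in (b) has at most $p^2$ terms, whatever $n$ is. For $p=2$ we have $\rho\leq2$, so (b) follows from (a). For larger $p$, condition (b) cannot be dropped (Example~\ref{X:six}).

\begin{theorem}\label{T:alg}
Let the integers $d_k$ and rational numbers $\alpha_k$ be given in binary, with total length $L$. Let $\Delta$ be the maximum of $1$ and the numbers $\Delta_q$.
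\begin{enumerate}
\item Given $n$ and its prime factors, one can decide whether $n\in\Per\,\f$ in time polynomial in $L$ and $\log n$.
\item For every $\varepsilon>0$, a Las Vegas algorithm determines the whole set $\Per\,\f$ in expected time $O_\varepsilon(\Delta^\varepsilon L^{C})$, with $C$ an absolute constant.
\item For two maps of different degrees, computing the largest odd period (or finding that there is none) is equivalent to factoring integers, under randomized polynomial time reductions.
\end{enumerate}
\end{theorem}

Cycle types of affine maps of $\Z_\Delta$ can be computed quickly once factorizations and multiplicative orders are available; see Bors, Panario and Wang \cite{BPW}. For $p=2$, a bound like (2) could also be drawn from that work and Theorem~\ref{T:old}. For general $p$ one must separate orbits coming from different divisors of $p$, and this is what Theorem~\ref{T:aff}(3) does.

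\section{Technical results. Determination of the multiples of $p$}\label{S:cont}

Until Proposition~\ref{P:real} we assume $|D|\geq2$ and \eqref{E:norm}. We shall find orbits whose arrangement on the circle changes only once every $p$ steps. The first lemma transfers arrangements from the linear system $[d_0x,\dots,d_{p-1}x]$ to $\f$. It combines two classical tools, the monotone envelope of a lifting and the semiconjugacy to a linear map (see \cite{ALM}).

\begin{lemma}\label{L:copy}
Let $m\in\N$ and $Y=\{y\in\T:(D^m-1)y=0\}$. There are orbits $(x_k(y))_{k\geq0}$ of $\f$, one for each $y\in Y$, such that:
\begin{enumerate}
\item $x_{k+p}(y)=x_k(Dy)$;
\item for each $k$, the assignment $c_ky\mapsto x_k(y)$ is injective and preserves the cyclic order.
\end{enumerate}
In particular, the period of $x_0(y)$ under $h$ equals the period of $y$ under multiplication by $D$.
\end{lemma}

\begin{proof}
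Choose liftings $F_k:\R\to\R$ with $F_{k+p}=F_k$. Put $U_k(x)=\max_{u\leq x}F_k(u)$ if $d_k>0$, and $U_k(x)=\min_{u\leq x}F_k(u)$ if $d_k<0$. Then $U_k$ is continuous and monotone, and $U_k(x+1)=U_k(x)+d_k$. It is locally constant at every point where it differs from $F_k$. Since $U_k(x)-d_kx$ is bounded and $|D|\geq2$, the limit
\[
\pi_k=\lim_{n\to\infty}\frac{U_{k+n-1}\circ\dots\circ U_k}{d_k\cdots d_{k+n-1}}
\]
is uniform. Thus $\pi_k$ is continuous and nondecreasing, and
\[
\pi_k(x+1)=\pi_k(x)+1,\qquad \pi_{k+p}=\pi_k,\qquad \pi_{k+1}\circ U_k=d_k\pi_k .
\]

For $u\in\R$, the set $J_k(u)=\pi_k^{-1}(u)$ is a compact interval, possibly a point. It is the full preimage of $J_{k+1}(d_ku)$ under $U_k$. So $U_k$ maps its endpoints onto those of $J_{k+1}(d_ku)$, and $U_k$ is not locally constant at them. Hence $F_k=U_k$ at these endpoints, and
\[
F_k(J_k(u))\supseteq J_{k+1}(d_ku).
\]

Take one $y$ from each cycle of multiplication by $D$ on $Y$. Let $\nu$ be the length of the cycle, and let $u\in\R$ represent $y$. In the chain $J_k(c_ku)$, $0\leq k\leq p\nu$, each interval covers the next, and the last is an integer translate of the first. The usual lemma on loops of intervals \cite[Section 1.2]{ALM} gives a $p\nu$-repeating orbit $(x_k(y))$ whose lift follows the chain. Define $x_k(D^jy)=x_{k+jp}(y)$, which gives (1).

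Finally, $\pi_k$ induces a monotone circle map of degree one that sends $x_k(y)$ to $c_ky$. The points $c_ky$, $y\in Y$, are distinct because $\gcd(c_k,D^m-1)=1$. This gives (2).
\end{proof}

Two points of a finite subset of $\T$ are \emph{neighbours} if they are consecutive in the cyclic order. This relation is unchanged by reflections.

\begin{proposition}\label{P:four}
If $m\geq4$, then $pm\in\Per\,\f$.
\end{proposition}

\begin{proof}
Let $v=1/(D^m-1)$ if $D<0$, and $v=(D+1)/(D^m-1)$ if $D>0$. Put $x_k=x_k(v)$. Fix $0\leq i<p$ and let $c=|c_i|$. By Lemma~\ref{L:copy}, the points $x_{i+jp}$, $0\leq j<m$, are arranged like the points $cD^jv$, up to reflection. By \eqref{E:norm},
\begin{equation}\label{E:span}
c\,(|D|^{m-1}+|D|^{m-2})\leq\tfrac12(|D|^m+|D|^{m-1})<|D|^m-1 .
\end{equation}

Let $D<0$. The real numbers $cD^jv$ alternate in sign and grow in modulus. By \eqref{E:span} they lie in an interval of length less than $1$. So the labels $j$ appear in the order
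\[
\dots,3,1,0,2,\dots
\]
Here $0,1$ are neighbours and $1,2$ are not.

Let $D>0$. For $j\leq m-2$ the integers $cD^j(D+1)$ increase, and by \eqref{E:span} they are smaller than $D^m-1$. For $j=m-1$ the residue modulo $D^m-1$ is $c(D^{m-1}+1)$, which lies strictly between those for $j=m-3$ and $j=m-2$. So the order is
\[
0,1,\dots,m-3,m-1,m-2 .
\]
As $m\geq4$, the labels $0,1$ are neighbours and $m-3,m-2$ are not.

In both cases the $m$ points are distinct, and the order does not depend on $i$. Let $\epsilon_k=1$ if $x_k$ and $x_{k+p}$ are neighbours in $\{x_{k+jp}:j\geq0\}$, and $\epsilon_k=0$ otherwise. We have shown that $\epsilon_k$ depends only on $\lfloor k/p\rfloor$ and is not constant. So $\{k\geq1:\epsilon_k\neq\epsilon_{k-1}\}$ is a nonempty subset of $p\N$. If $n$ is the period of $(x_k)$, this set is invariant under adding $n$. Hence $p\mid n$, and \eqref{E:hper} gives $n=pm$.
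\end{proof}

For $m=3$ any two points of a cycle are neighbours, so we use two cycles. Note that if $n/\gcd(n,p)=3$, then $n$ divides $3p$ and contains the same power of $3$ as $3p$.

\begin{proposition}\label{P:three}
If $p$ has at most one prime factor other than $3$, then $3p\in\Per\,\f$.
\end{proposition}

\begin{proof}
Let $E=|D|$, $M=|D^3-1|$, $a_k=x_k(1/M)$ and $b_k=x_k(-1/M)$. Fix $0\leq i<p$ and let $c=|c_i|$. The pairs $\{a_{i+jp},b_{i+jp}\}$, $j=0,1,2$, are arranged like the pairs $\{\pm cE^j/M\}$. Inequality \eqref{E:span} also holds for $m=3$, so $c(E^2+E)<M$. Moreover $2cE^2\neq M$, because $\gcd(E,M)=1$. The six residues modulo $M$ are therefore distinct and ordered as
\[
c\ <\ cE\ <\ \{cE^2,\ M-cE^2\}\ <\ M-cE\ <\ M-c .
\]
So $a_k$ and $b_k$ fail to be neighbours in $\{a_{k+jp},b_{k+jp}:j\geq0\}$ exactly when $\lfloor k/p\rfloor\equiv1\pmod3$. This property of $k$ has period $3p$.

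It follows that the periods of $(a_k)$ and $(b_k)$ have least common multiple $3p$. Both contain the full power of $3$ in $3p$, and at most one other prime divides $3p$. Hence one of them equals $3p$.
\end{proof}

\begin{proposition}\label{P:threeaff}
If all the maps are affine, then $3p\in\Per\,\f$.
\end{proposition}

\begin{proof}
Since $D\neq1$, there is a $p$-repeating orbit $(u_k)$. The sequences
\[
a_k=u_k+\frac{c_k}{D^3-1},\qquad b_k=u_k-\frac{c_k}{D^3-1}
\]
are $3p$-repeating orbits. With $M=D^2+D+1\geq3$, put
\[
z_k=a_{k+p}-a_k=b_k-b_{k+p}=c_k/M .
\]
As $z_0\neq0$, both $a_0$ and $b_0$ have period $3$ under $h$.

Suppose $D\neq-2$. For $0\leq i<p$ and $c=|c_i|$, the points $z_i,z_{i+p},z_{i+2p}$ are, up to sign, $c/M$, $c|D|/M$ and $c|D+1|/M$. By \eqref{E:norm} we have $c\leq|D|/2$, whereas $c|D|$ and $c|D+1|$ lie strictly between $|D|/2$ and $M-|D|/2$. (For $D\leq-3$ the upper bound follows from $(|D|-1)(|D|-2)>0$.) So $z_k$ is within $|D|/(2M)$ of $0$ exactly when $\lfloor k/p\rfloor\equiv0\pmod3$. Thus $(z_k)$ has period $3p$, and so does $(a_k)$.

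Suppose $D=-2$. Then $c_k=\sigma_k(-2)^{\lfloor k/p\rfloor}$ with $\sigma_k=\pm1$, and $z_k=\sigma_k/3$. Assume that neither orbit has period $3p$. Then $(a_k)$ is $A$-repeating and $(b_k)$ is $B$-repeating, where $A=3p/r$ and $B=3p/r'$ for some primes $r,r'\neq3$ dividing $p$. The sequence $(\sigma_k)$ is both $A$- and $B$-repeating. Hence
\[
w_k=\sigma_k(a_k-b_k)=-\tfrac29(-2)^{\lfloor k/p\rfloor}
\]
is the difference of an $A$-repeating and a $B$-repeating sequence. The same is true of $\delta_k=w_k-w_{k-1}$, which is nonzero in $\T$ exactly when $p\mid k$.

If $r=r'$, then $\delta_p=\delta_{p+A}=0$. If $r\neq r'$, then $p$ divides none of $A$, $B$, $A+B$, and so $\delta_p=\delta_{p+A}+\delta_{p+B}-\delta_{p+A+B}=0$. Both cases contradict $\delta_p\neq0$.
\end{proof}

By Proposition~\ref{P:three}, the smallest $p$ for which $3p$ might be missing is $10$. This does happen.

\begin{example}\label{X:ten}
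Consider the sequences in $\T$
\[
a_k=\frac k6,\qquad b_k=\frac{2k}{15}-\frac1{60},
\]
of periods $6$ and $15$. They satisfy $a_{k+10j}=a_k-j/3$ and $b_{k+10j}=b_k+j/3$, and $a_k-b_k=(2k+1)/60$ lies in $(0,1/3)$ for $0\leq k\leq9$. Likewise $y_j=(-2)^j/9$ satisfies $y_j=y_0-j/3$, and $y_0-(-y_0)=2/9$ lies in $(0,1/3)$. So for $0\leq k\leq9$ there is an orientation preserving homeomorphism $\psi_k$ of $\T$ with
\[
\psi_k(y_j)=a_{k+10j},\qquad\psi_k(-y_j)=b_{k+10j}\qquad(j=0,1,2).
\]
Let $f_k=\psi_{k+1}\circ\psi_k^{-1}$ for $0\leq k\leq8$, and let $f_9(x)=\psi_0(-2\psi_9^{-1}(x))$. Then $(a_k)$ and $(b_k)$ are orbits, and $\psi_0$ conjugates $y\mapsto-2y$ to $h$. The only points of period $3$ of $y\mapsto-2y$ are the six points $\pm y_j$. So every point of period $3$ of $h$ has an orbit of period $6$ or $15$. By \eqref{E:hper}, $30\notin\Per\,\f$.
\end{example}

\begin{proposition}\label{P:real}
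Let $d_0,\dots,d_{p-1}\in\Z$ and $p\N\subseteq S\subseteq\N$. Some system of continuous maps with these degrees has $\Per\,\f=S$.
\end{proposition}

\begin{proof}
Let $\tau$ be the shift on $\{0,1,2\}^{\N}$, and let $u=(0^{p-1}1)^\infty$. For $n\in S$, let $w_n$ be the infinite repetition of the word formed by the first $n-1$ symbols of $u$ followed by a $2$. It has period $n$. Let $K$ be the closure of the union of the $\tau$-orbits of the $w_n$. A point of $K$ outside these orbits contains at most one $2$, and if it contains none it is a shift of $u$. Since $p\in S$, the set of periods of $\tau|_K$ is $S$.

Embed $K$ in $[1/8,1/4]$, put $I=[0,1/2]\subset\T$, and extend $\tau|_K$ to a continuous map $G:I\to[1/8,1/4]$. For $0\leq k<p$ define
\[
f_k(x)=G(x)+\frac{k}{2p}\,\mathrm{dist}(x,K)\in I\qquad(x\in I).
\]
Two of these maps agree at $x\in I$ only if $x\in K$. Choose disjoint closed arcs $I_0,\dots,I_{p-1}$ outside $I$. Extend $f_k$ to $\T$ so that it maps $\T\setminus I_k$ into $I$, and winds along $I_k$ as often as is needed to have degree $d_k$.

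Every $\tau$-orbit in $K$ is an orbit of $\f$, so $S\subseteq\Per\,\f$. Conversely, let $(x_k)$ have period $n\notin p\N$. Then $f_k(x_k)=x_{k+1}=f_{k+n}(x_k)$, and the two indices differ modulo $p$. At least one of these two maps sends $x_k$ into $I$, so the whole orbit lies in $I$. The same equality now gives $x_k\in K$ for all $k$. Hence $n\in S$.
\end{proof}

This completes the proof of Theorem~\ref{T:cont}.

\begin{proof}[Proof of Corollary~\ref{C:two}]
Theorem~\ref{T:cont} gives the first assertion. If $D\neq-2$, the point $1/(D^2-1)$ has period $2$ under multiplication by $D$. By Lemma~\ref{L:copy} and \eqref{E:hper}, $4$ is then a period. The pairs with $D=-2$ are $(1,-2)$ and $(-1,2)$.

Suppose that $2$ is not a period, and apply Lemma~\ref{L:copy} with $m=1$. All the orbits $(x_k(y))$ are constant. Comparing $k=0$ with $k=1$ shows that $y\mapsto d_0y$ is a permutation of $Y$ that preserves the cyclic order. It fixes $0$, so it is the identity. Hence
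\begin{equation}\label{E:div}
d_0\equiv d_1\equiv1\pmod{D-1}.
\end{equation}
This holds whenever one degree is $1$. Otherwise, ordering the degrees so that $|d_0|\leq|d_1|$, it gives $|d_0d_1|-1\leq|d_0|+1$. So $(|d_0|,|d_1|)$ is $(1,2)$, $(1,3)$ or $(2,2)$. Checking the signs leaves $(-1,-2)$, $(-1,-3)$ and $(-2,-2)$.

Thus $2\N\subseteq\Per[f_0,f_1]$ outside the list, and Proposition~\ref{P:real} realizes every such set. Finally, consider $[d_0x,d_1x]$. Under \eqref{E:div} every fixed point of $h$ has a constant orbit, and for $D=-2$ the map $h$ has no point of period $2$.
\end{proof}

\section{Technical results. Determination of the periods of affine systems}\label{S:aff}

We return to the setting of Section~\ref{SS:aff}. An orbit whose period is not a multiple of $p$ must travel through points where several of the maps agree, as in \cite{Alves,CL,CLS1}. For a divisor $q<p$ of $p$, put
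\[
K_q=\{x\in\T: f_k(h_i(x))=f_i(h_i(x))\text{ whenever }0\leq i<q\text{ and }k\equiv i\ (\mathrm{mod}\ q)\}.
\]

\begin{lemma}\label{L:fold}
Let $q=\gcd(n,p)<p$ and $t=n/q$. Then $x\in X_n$ if and only if $h_q^t(x)=x$ and $h_q^j(x)\in K_q$ for all $j\geq0$. In that case the orbit of $x$ is given by $x_{jq+i}=h_i(h_q^j(x))$ for $0\leq i<q$.
\end{lemma}

\begin{proof}
Let $x\in X_n$ and $l\equiv k\pmod q$. There is $j\geq0$ with $k+jn\equiv l\pmod p$, so
\[
f_l(x_k)=f_{k+jn}(x_{k+jn})=x_{k+1}.
\]
This gives the formula for the orbit and shows that $h_q^j(x)=x_{jq}\in K_q$. Also $h_q^t(x)=x_n=x$. Conversely, if all the points $h_q^j(x)$ lie in $K_q$, the stated formula defines an orbit of $\f$. It is $n$-repeating when $h_q^t(x)=x$.
\end{proof}

\begin{lemma}\label{L:model}
If $q$ is not admissible, then $K_q\cap h_q(K_q)=\emptyset$. If $q$ is admissible, then $h_q(K_q)\subseteq K_q$, and $h_q|_{K_q}$ is conjugate to the map $\phi_q(j)=c_qj+\kappa_q$ of $\Z_{\Delta_q}$.
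\end{lemma}

\begin{proof}
The set $K_q$ is defined by the equations $\xi_kx+\eta_k=0$ in $\T$. Suppose $\Delta_q=0$. As $D\neq0$, we get $d_k=d_i$ whenever $k\equiv i\pmod q$. Since $p$ is the least period of $(f_k)$, some $\eta_k=\alpha_k-\alpha_i$ is not an integer, and $K_q=\emptyset$.

Suppose $\Delta_q>0$. The equations imply $\Delta_qx+\theta_q=0$. Given this, the $k$-th equation is equivalent to $\eta_k-\xi_k\theta_q/\Delta_q\in\Z$. So $K_q$ is empty unless all these conditions hold. If they hold, then $K_q=\{(j-\theta_q)/\Delta_q:j\in\Z_{\Delta_q}\}$. The lemma now follows from
\[
h_q\Big(\frac{j-\theta_q}{\Delta_q}\Big)=\frac{c_qj+\kappa_q-\theta_q}{\Delta_q}.\qedhere
\]
\end{proof}

An integer $n$ is a period exactly when $X_n$ is not the union of the sets $X_{n/r}$, with $r$ running over the prime factors of $n$. The next lemma shows that only a few primes can cooperate in such a covering.

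\begin{lemma}\label{L:cover}
Suppose that $0<N(n)<\infty$ and that $X_{n/r}\neq X_n$ for every prime $r\mid n$. If the sets $X_{n/r}$ with $r\mid\rho$ do not cover $X_n$, then $n\in\Per\,\f$.
\end{lemma}

\begin{proof}
Each $X_l$ is defined by affine equations, so it is empty or a coset of a closed subgroup of $\T$. It is invariant under $h$. Identify $X=X_n$ with $\Z_{N(n)}$. Then $h$ becomes an affine map with $h^t=\mathrm{id}$, where $t=n/\gcd(n,p)$. Discard the primes $r$ for which $Y_r=X_{n/r}$ is empty. Each remaining $Y_r$ is an invariant residue class. If $r\nmid p$, then $r\mid t$ and $\gcd(n,pt/r)=n/r$, so
\begin{equation}\label{E:Yr}
Y_r=\{x\in X:h^{t/r}(x)=x\}.
\end{equation}

By the Chinese Remainder Theorem, $X=\prod_\ell X^\ell$ and $Y_r=\prod_\ell Y_r^\ell$, where $\ell$ runs over the primes dividing $N(n)$ and $X^\ell$ is the $\ell$-primary factor. The map $h$ acts on each factor separately. Call $r$ \emph{active at $\ell$} if $Y_r^\ell\neq X^\ell$. In that case $Y_r^\ell$ lies in one class modulo $\ell$, and $h$ fixes that class. Call $\ell$ \emph{good} if some $v^\ell\in X^\ell$ lies outside $Y_r^\ell$ for every $r$ active at $\ell$.

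We claim that if $\ell$ is not good, then every prime active at $\ell$ divides $\rho$. Indeed, $h$ then fixes all classes modulo $\ell$. The affine maps of $X^\ell$ with this property form an $\ell$-group. So the order of $h$ on $X^\ell$ is a power of $\ell$, and it divides $t$. By \eqref{E:Yr}, no prime $r\neq\ell$ with $r\nmid p$ is active at $\ell$. Thus at most $\omega(p)+1$ primes are active. They must account for all $\ell$ classes, so $\ell\leq\omega(p)+1$. This proves the claim.

Take $x\in X$ outside all the $Y_r$ with $r\mid\rho$. For each good $\ell$ replace $x^\ell$ by $v^\ell$, and call the new point $\bar x$. If $r\mid\rho$, then $x^\ell\notin Y_r^\ell$ for some $\ell$. So $r$ is active at $\ell$, and $\bar x^\ell\notin Y_r^\ell$ whether or not this coordinate was replaced. If $r\nmid\rho$, then $r$ is active at some $\ell$ because $Y_r\neq X$. This $\ell$ is good by the claim, so again $\bar x\notin Y_r$. Hence the orbit of $\bar x$ has period $n$.
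\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:aff}]
(1) By Lemmas~\ref{L:fold} and~\ref{L:model}, $N(n)=0$ unless $q$ is admissible. If it is, $N(n)$ is the number of fixed points of $\phi_q^t$. These are the solutions of $(c_q^t-1)j\equiv-\kappa_qs\pmod{\Delta_q}$.

(2) Here $X_n$ is the set of fixed points of $h^t(x)=D^tx+s\gamma_p$.

(3) Condition (a) is clearly necessary. If $N(n)=\infty$, it is sufficient, since it makes every $X_{n/r}$ finite. Let $N(n)<\infty$. We have $X_l\cap X_{l'}=X_{\gcd(l,l')}$. By inclusion and exclusion, the sum in (b) counts the points of $X_n$ outside the sets $X_{n/r}$ with $r\mid\rho$. So (b) is necessary, and (a) and (b) together suffice by Lemma~\ref{L:cover}. Inclusion and exclusion over all primes $r\mid n$ gives the last assertion.

(4) By Lemmas~\ref{L:fold} and~\ref{L:model}, $q$ is admissible and $t$ is a cycle length of $\phi_q$. On a primary factor $\Z_{\ell^a}$ of $\Z_{\Delta_q}$, either some iterate of $\phi_q$ is constant, or $\phi_q$ belongs to the affine group, which has order $\ell^a\varphi(\ell^a)$. Hence $t\mid\Delta_q\varphi(\Delta_q)$.

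(5) The case $|D|\geq2$ is in Theorem~\ref{T:cont}. If $D=-1$, then $h^2=\mathrm{id}$. If $D=1$, then $h$ is the rotation by $\gamma_p$. So \eqref{E:hper} excludes the other multiples of $p$, and excludes all periods when $b=\infty$. For $n=2p$ and $n=pb$ respectively, (1) and (2) show that $N(n)=\infty$ and that every $N(n/r)$ is finite. Now apply (3).
\end{proof}

\section{The algorithm}\label{S:alg}

First replace $p$ by the least period of the list of maps, and settle the case $D=0$ as in Section~\ref{SS:aff}. Then use the following procedures.

\smallskip
\noindent\textsc{Prepare.} For each divisor $q<p$ of $p$, compute $\Delta_q$ and $\kappa_q$ with Euclid's algorithm, and check whether $q$ is admissible.

\smallskip
\noindent\textsc{Count}$(n)$. Evaluate $N(n)$ by Theorem~\ref{T:aff}(1) or (2). In case (1) with $q$ admissible, $c_q^t$ and $s$ are needed only modulo $\Delta_q$. They form the top row of $\left(\begin{smallmatrix}c_q&1\\0&1\end{smallmatrix}\right)^t$, which is found by repeated squaring.

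\smallskip
\noindent\textsc{Test}$(n)$. If $p\mid n$, and either $n\geq3p$ or $D=1$, read the answer from Theorem~\ref{T:aff}(5). Otherwise check conditions (a) and (b) using \textsc{Count}.

\smallskip
\noindent\textsc{List.} For each admissible $q$, factor $\Delta_q$ and $\varphi(\Delta_q)$, and apply \textsc{Test} to $qt$ for every $t\mid\Delta_q\varphi(\Delta_q)$. Apply it also to $p$ and $2p$. Return the accepted values together with the multiples of $p$ given by Theorem~\ref{T:aff}(5).

\begin{proof}[Proof of Theorem~\ref{T:alg}]
The procedures are correct by Theorem~\ref{T:aff}.

(1) We have $p\leq L$, and \textsc{Prepare} takes polynomial time. The number $\rho$ has at most $2\omega(p)$ prime factors, hence at most $p^2$ divisors. So \textsc{Test} calls \textsc{Count} at most $p^2+\log_2n$ times. It uses case (2) only with $t\leq2$, so each call takes polynomial time.

(2) An integer $M$ has $O_\varepsilon(M^\varepsilon)$ divisors. It can be factored by a Las Vegas algorithm in expected time $\exp((1+o(1))\sqrt{\log M\log\log M})$ \cite{LP}. Apply both facts with $M\leq\Delta^2$, and use (1).

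(3) Suppose that we can factor. We may assume that $D\neq0$ and that $q=1$ is admissible. Let $n_0$ be the odd part of $\Delta_1\varphi(\Delta_1)$. Every odd period divides $n_0$, so there is none if $N(n_0)=0$. Otherwise, divide $n_0$ by primes for as long as this can be done without lowering $N$. The resulting $n$ satisfies (a), so it is a period. Since $X_n=X_{n_0}$, every odd period divides $n$.

Conversely, let $M$ be odd and not a prime power, and let $a$ be a random unit modulo $M$. Take $d\in[1,M)$ with $d\equiv a^{2^j}\pmod M$, where $j=\lceil\log_2M\rceil$. The order $o$ of $d$ modulo $M$ is the odd part of the order of $a$. For the system $[dx,(d+M)x]$ and odd $n$, Theorem~\ref{T:aff}(1) gives $N(n)=\gcd(M,d^n-1)$. This equals $M$ exactly when $o\mid n$, so the largest odd period is $o$. Squaring $a^o$ at most $j$ times yields the order of $a$. By Miller's reduction, the order of a random unit yields a proper factor of $M$ with probability at least $1/2$; see \cite{Miller} and \cite[Section 5]{Shor}.
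\end{proof}

We finish with two examples that can be checked by hand.

\begin{example}
For $[31x,256x]$ we have $\Delta_1=225$ and $N(n)=\gcd(225,31^n-1)$ for odd $n$. Thus $N(1)=15$, $N(3)=45$, $N(5)=75$ and $N(15)=225$. The odd periods are $1,3,5,15$, in agreement with \cite[Table 1]{CLS3}. They are attained by $15$, $30$, $60$ and $120$ points respectively.
\end{example}

\begin{example}\label{X:six}
Let $p=6$ and $f_k(x)=d_kx+\frac12$, with degrees $(-1,1,1,-1,1,5)$. Here $N(6)=|D-1|=4$. The points $0$ and $\frac12$ have orbits of period $2$. The points $\frac14$ and $\frac34$ have orbits of period $3$, which repeat the blocks $(\frac14,\frac14,\frac34)$ and $(\frac34,\frac34,\frac14)$. So $n=6$ satisfies (a) but is not a period. Since $\Delta_1=\Delta_2=2$ and $\Delta_3=4$, Theorem~\ref{T:aff} gives
\[
\Per\,\f=\{2,3\}\cup\{6m:m\geq2\}.
\]
\end{example}

\section{Conclusions}

Theorem~\ref{T:aff} determines the periods of every alternating system of affine circle maps. By Theorem~\ref{T:alg}(3), a polynomial time algorithm that finds the largest odd period of two such maps would also factor integers in randomized polynomial time.

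For continuous maps of given degrees with $|D|\geq2$, Theorem~\ref{T:cont} determines the possible sets of periods up to the three numbers $p$, $2p$ and $3p$. Corollary~\ref{C:two} removes this ambiguity for two maps outside the listed degrees. We have not determined, for general $p$, exactly which degrees force these three numbers, nor which other periods can occur when one of them is missing. We have also not classified continuous systems with $|D|\leq1$, which include the systems of homeomorphisms proposed in \cite{CLS3}.

\begin{thebibliography}{99}

\bibitem{ALM} Ll. Alsed\`a, J. Llibre and M. Misiurewicz, \emph{Combinatorial Dynamics and Entropy in Dimension One}, 2nd ed., World Scientific, 2000.

\bibitem{AAER} Z. AlSharawi, J. Angelos, S. Elaydi and L. Rakesh, An extension of Sharkovsky's theorem to periodic difference equations, \emph{J. Math. Anal. Appl.} 316 (2006).

\bibitem{Alves} J. F. Alves, What we need to find out the periods of a periodic difference equation, \emph{J. Difference Equ. Appl.} 15 (2009).

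\bibitem{BGMY} L. Block, J. Guckenheimer, M. Misiurewicz and L.-S. Young, Periodic points and topological entropy of one-dimensional maps, in \emph{Global Theory of Dynamical Systems}, Lecture Notes in Math. 819, Springer, 1980.

\bibitem{BPW} A. Bors, D. Panario and Q. Wang, Functional graphs of generalized cyclotomic mappings of finite fields, arXiv:2304.00181.

\bibitem{CL} J. S. C\'anovas and A. Linero, Periodic structure of alternating continuous interval maps, \emph{J. Difference Equ. Appl.} 12 (2006).

\bibitem{CLS1} J. S. C\'anovas, A. Linero Bas and G. Soler L\'opez, Periods of alternated systems generated by affine circle maps, \emph{J. Difference Equ. Appl.} 22 (2016).

\bibitem{CLS2} J. S. C\'anovas, A. Linero Bas and G. Soler L\'opez, A converse result concerning the periodic structure of commuting affine circle maps, \emph{J. Nonlinear Sci. Appl.} 9 (2016).

\bibitem{CLS3} J. S. C\'anovas, A. Linero Bas and G. Soler L\'opez, Computing odd periods of alternating systems of affine circle maps, \emph{J. Difference Equ. Appl.} 25 (2019), 1412--1428; arXiv:1909.13614.

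\bibitem{LP} H. W. Lenstra, Jr. and C. Pomerance, A rigorous time bound for factoring integers, \emph{J. Amer. Math. Soc.} 5 (1992).

\bibitem{Miller} G. L. Miller, Riemann's hypothesis and tests for primality, \emph{J. Comput. System Sci.} 13 (1976).

\bibitem{Shor} P. W. Shor, Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer, \emph{SIAM J. Comput.} 26 (1997).

\end{thebibliography}

\end{document}
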